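\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\str}{\mathrm{str}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title[Closure steps in weak order]{On the number of closure steps for joins and meets in weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer showed that joins and meets in the weak order of a Coxeter group $W$ are computed by $2$-closure of sets of roots. This closure is obtained by repeating one step, which adjoins the roots lying between two roots already present. We prove that the number of steps needed in the worst case is $\log_2 d+O(1)$, where $d$ is the largest rank of a finite irreducible parabolic subgroup of $W$. The implied constant is absolute, and the lower bound holds in every Coxeter group. The upper bound comes from a structural result: up to an absolutely bounded number of steps, joins and meets are given by the transitive closure operation of type $A$.
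\end{abstract}

\maketitle

\section*{Introduction}
The inversion set of a join of permutations of $n$ letters is the transitive closure of the union of their inversion sets. Repeated squaring computes it in $\lceil\log_2(n-1)\rceil$ steps. Dyer \cite[Theorem 1.5]{Dy} extended the first statement to all Coxeter groups, with $2$-closure in place of transitive closure, and proved a dual formula for meets. His proofs are inductions on length and give no uniform bound on the number of steps. This paper extends the second statement. For every Coxeter group, we determine up to an absolute additive constant how many steps the two formulas require. The answer depends only on the ranks of the finite irreducible parabolic subgroups.

Dyer's theorem has been developed in several other directions. Hohlweg and Labb\'e \cite{HL} characterized the existence of joins by convex geometry. The conjecture that all biclosed sets form a lattice was proved in affine type by Barkley and Speyer \cite{BS}, and in rank three in \cite{BD}. Gao, Peng and Xu \cite{GPX} showed that the closure of a coclosed subset of an inversion set is an inversion set, and described it by Bruhat paths; see also \cite{Der,Lim}. Our bound applies to those closures as well. Infinite joins are not considered here. The closest quantitative result known to us is Caprace's theorem \cite{Cap} that the subalgebras of a Kac--Moody algebra attached to inversion sets have nilpotency class bounded in terms of the Cartan matrix. For symmetric Cartan matrices, we obtain the order of magnitude of the best such bound.

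Two of the tools are borrowed. The elementary arguments with sums of roots in Section \ref{S3} come from the theory of weakly positive unit forms, and the main result of that section is in the spirit of the finiteness theorems of Ovsienko and Bongartz (see \cite{Ri}). The unfolding in Section \ref{S5} goes back to Lusztig \cite{Lu}; see \cite{He} for arbitrary labels.

Section \ref{S1} states the results and Section \ref{S2} collects facts on root systems. Sections \ref{S3}--\ref{S5} study the ways of writing a root as a sum of roots from an inversion set. Joins are treated in Section \ref{S6} and meets in Section \ref{S7}. Section \ref{S8} gives the lower bound and the applications. Standard facts on Coxeter groups, as in \cite{Bour,Hum}, are used freely.

\section{Statement of results}\label{S1}

\subsection{Root systems and weak order}
Let $(W,S)$ be a Coxeter system with $S\ne\emptyset$ and Coxeter matrix $(m_{st})$. Let $V$ be its standard reflection representation, with basis $\Pi=\{\alpha_s\mid s\in S\}$ and form $\pair{\alpha_s,\alpha_t}=-2\cos(\pi/m_{st})$. Put $q(v)=\pair{v,v}/2$, so that $q=1$ on the root system $\Phi=\Phi_+\cup\Phi_-$. For $w\in W$, write
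\[
\Phi_w=\Phi_+\cap w(\Phi_-),\qquad \Phi'_w=\Phi_+\setminus\Phi_w .
\]
Weak order is defined by $x\le y$ if $\Phi_x\subseteq\Phi_y$. Every non-empty $X\subseteq W$ has a meet $\bigwedge X$, and it has a join $\bigvee X$ if it has an upper bound.

\subsection{The stages of $2$-closure}
Write $\cone(A)$ for the non-negative real span of $A$. For $\G\subseteq\Phi_+$, put
\[
\G_0=\G,\qquad \G_{n+1}=\bigcup_{\alpha,\beta\in\G_n}\bigl(\Phi\cap\cone(\alpha,\beta)\bigr).
\]
The \emph{$2$-closure} of $\G$ is $\ol\G=\bigcup_n\G_n$. The set $\G$ is \emph{closed} if $\G=\ol\G$, and \emph{coclosed} if $\Phi_+\setminus\G$ is closed. The sets $\Phi_w$ and $\Phi'_w$ are closed. Dyer's theorem \cite[Theorem 1.5]{Dy} states that for non-empty $X$,
\begin{equation}\label{dyer}
\Phi_{\bigvee X}=\ol{\textstyle\bigcup_{x\in X}\Phi_x},\qquad
\Phi'_{\bigwedge X}=\ol{\textstyle\bigcup_{x\in X}\Phi'_x},
\end{equation}
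the first formula holding whenever the join exists.

\subsection{The number of steps}\label{main}
Let $d=d(W)$ be the supremum of the ranks of the finite irreducible standard parabolic subgroups of $W$. Thus $1\le d\le|S|$.

\begin{thm*}
There is an absolute constant $C$ such that the following hold for every Coxeter system with $d$ finite, where $n=\lceil\log_2d\rceil+C$.
\begin{enumerate}
\item If $X\subseteq W$ has an upper bound, then $\Phi_{\bigvee X}=\bigl(\bigcup_{x\in X}\Phi_x\bigr)_n$.
\item If $X\subseteq W$ is non-empty, then $\Phi'_{\bigwedge X}=\bigl(\bigcup_{x\in X}\Phi'_x\bigr)_n$.
\item If $n$ is replaced by an integer less than $\log_2d$, then each of \textup{(a)} and \textup{(b)} fails for some $X$ with two elements.
\end{enumerate}
\end{thm*}

\begin{rem*}
The proof gives an effective but very large $C$, and we do not determine the best value. It is at least $2$, since in type $E_8$ the highest root has height $29$ and so does not lie in $\Pi_4$.
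\end{rem*}

\subsection{Strings}\label{strings}
A \emph{string} is a sequence of vectors $\beta_1,\dots,\beta_l$, with $l\ge1$, whose Gram matrix is the Cartan matrix of type $A_l$. That is, $\pair{\beta_i,\beta_j}$ is $2$ if $i=j$, is $-1$ if $|i-j|=1$, and is $0$ otherwise. Let $\G^{\str}$ be the set of sums of strings of elements of $\G$. It consists of roots and contains $\G$. In type $A$, it is the transitive closure of $\G$. The upper bounds in Theorem \ref{main} will follow from the next result, in which nothing depends on $W$.

\begin{thm*}
There is an absolute constant $C_0$ such that the following hold for every Coxeter system.
\begin{enumerate}
\item If $X$ has an upper bound and $\G=\bigcup_{x\in X}\Phi_x$, then $\Phi_{\bigvee X}=(\G^{\str})_{C_0}$.
\item If $X$ is non-empty and $\G=\bigcup_{x\in X}\Phi'_x$, then $\Phi'_{\bigwedge X}=\bigl((\G_4)^{\str}\bigr)_{C_0}$.
\item If $\G$ is coclosed and contained in some $\Phi_x$, then $\ol\G=(\G^{\str})_{C_0}$.
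\end{enumerate}
\end{thm*}

\subsection{Applications}\label{apps}
Part (a) below answers the question in \cite[Remark 1.5]{Dy}, in an effective form.

\begin{cor*}
Let $d$, $C$ and $n$ be as in Theorem \textup{\ref{main}}.
\begin{enumerate}
\item Let $X\subseteq W$ and $\G=\bigcup_{x\in X}\Phi_x$. Then $X$ has a join if and only if $\ol\G$ is finite, and this holds if and only if $\G_n$ is finite and closed.
\item Each root of $\Phi_{\bigvee X}$ lies in $\Phi_{\bigvee Y}$ for some $Y\subseteq X$ with $|Y|\le2^{C+1}d$. The corresponding statement holds for $\Phi'_{\bigwedge X}$.
\item Suppose that $W$ is the Weyl group of a Kac--Moody algebra with symmetric Cartan matrix. Let $\mathfrak n_w$ be the sum of the root spaces of the inversions of $w$. The largest nilpotency class of the Lie algebras $\mathfrak n_w$ lies between $d$ and $Kd$, where $K$ is an absolute constant.
\end{enumerate}
\end{cor*}

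\section{Preliminaries}\label{S2}
Write $\hgt(v)$ for the sum of the coefficients of $v$ in the basis $\Pi$, and $u\le v$ if $v-u\in\cone(\Pi)$. A positive root $\beta$ has $\hgt(\beta)\ge1$, since $q(\beta)\le\hgt(\beta)^2$.

\subsection{Dihedral subsystems}\label{dihedral}
Take two non-proportional roots. The roots of the group generated by their reflections form a dihedral root system, and so do all the roots in their span; see \cite{DyRef} and \cite[6.3]{Dy}. Such a system has simple roots $a,b\in\Phi_+$ with $\pair{a,b}=-c$, where either $c=2\cos(\pi/m)$ for an integer $m\ge2$, or $c\ge2$. Put $[0]=0$, $[1]=1$ and $[k+1]=c[k]-[k-1]$. The positive roots of the system are
\[
a_k=[k]a+[k-1]b,\qquad b_k=[k-1]a+[k]b\qquad(k\ge1),
\]
with $k\le m$ in the first case. The non-zero coefficients here are at least $1$. Any two non-proportional roots of the system have determinant at least $1$ in absolute value, with respect to the basis $a,b$. If $c\ge2$, then $\pair{a_i,a_j}=\pair{b_i,b_j}\ge2$ and $\pair{a_i,b_j}\le-2$, and $\cone(a_i,b_j)$ contains infinitely many roots.

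\subsection{Finite closed sets}\label{finite}
\begin{lem*}
Let $\Theta\subseteq\Phi_+$ be finite and closed.
\begin{enumerate}
\item $\pair{\alpha,\beta}>-2$ for all $\alpha,\beta\in\Theta$.
\item $q(v)>0$ for all non-zero $v\in\cone(\Theta)$.
\item $\Theta\subseteq\Phi_w$ for some $w\in W$.
\end{enumerate}
\end{lem*}
\begin{proof}
For (b), write $v=\sum_{\beta\in\Theta}c_\beta\beta$ with $c_\beta\ge0$ and $\sum c_\beta$ minimal. Suppose that $c_\alpha,c_\beta>0$ and $\pair{\alpha,\beta}=-k<0$. Then $s_\alpha(\beta)=\beta+k\alpha$ lies in $\Theta$, and using a small multiple of this root in place of the same multiple of $\beta+k\alpha$ lowers $\sum c_\beta$. So the roots which occur have non-negative products, and $q(v)\ge\sum c_\beta^2>0$. Taking $v=\alpha+\beta$ gives (a).

For (c), consider pairs $(w,y)\in W\times\cone(\Theta)$ such that
\[
q(y)=\hgt(y),\qquad \hgt(w^{-1}v)=\hgt(v)-\pair{y,v}\quad\text{for all }v\in V.
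\]
One such pair is $(1,0)$. If $(w,y)$ is such a pair and $\beta\in\Theta\setminus\Phi_w$, put $t=\hgt(w^{-1}\beta)\ge1$. Direct substitution shows that $(s_\beta w,y+t\beta)$ is another such pair, and $\hgt(y+t\beta)\ge\hgt(y)+1$. By (b) and compactness, there is $\epsilon>0$ with $q\ge\epsilon\hgt^2$ on $\cone(\Theta)$. So $\hgt(y)\le1/\epsilon$ for all such pairs. The process therefore stops, and then $\Theta\subseteq\Phi_w$.
\end{proof}

\subsection{Dominance}\label{dom}
A root $\alpha$ \emph{dominates} a root $\beta$ if $w\alpha\in\Phi_-$ implies $w\beta\in\Phi_-$, for all $w\in W$. This relation is transitive and $W$-invariant. By Brink and Howlett \cite[\S2]{BH}, one of two positive roots $\alpha,\beta$ dominates the other if and only if $\pair{\alpha,\beta}\ge2$. Call $(W,S)$ \emph{integral} if $m_{st}\in\{2,3,\infty\}$ for all $s\ne t$.

\begin{lem*}
\begin{enumerate}
\item Dominance is a partial order on $\Phi_+$. If $\alpha,\beta\in\Phi_x$ are distinct and $\alpha$ dominates $\beta$, then $\alpha\in\cone(\beta,b)$ for some $b\in\Phi'_x$.
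\item Suppose that $(W,S)$ is integral and that $\gamma\in\Phi_+$ dominates no other positive root. Then $q(v)\ge1$ for every non-zero $v\in\Z\Pi$ with $0\le v\le\gamma$.
\end{enumerate}
\end{lem*}
\begin{proof}
(a) Let $\alpha$ dominate $\beta$, where these are distinct positive roots. In the notation of \ref{dihedral}, we have $c\ge2$ and may assume that $\alpha=a_j$ and $\beta=a_i$. Some element of the dihedral group makes exactly $a_1,\dots,a_j$ negative among its positive roots, so $i<j$. This gives antisymmetry, and also $\alpha\in\cone(\beta,b)$. If $\beta\in\Phi_x$, then $b\notin\Phi_x$ by Lemma \ref{finite}(a).

(b) Use induction on $\hgt(\gamma)$, the case $\gamma\in\Pi$ being clear. Otherwise choose $\alpha\in\Pi$ with $\pair{\gamma,\alpha}>0$. Neither of $\gamma,\alpha$ dominates the other, so $\pair{\gamma,\alpha}=1$. The root $\gamma'=s_\alpha\gamma=\gamma-\alpha$ does not dominate $\alpha$, since $\pair{\gamma',\alpha}=-1$. Applying $s_\alpha$ shows that it dominates no positive root except itself. So we are done if $v\le\gamma'$ or $v=\alpha$. In the remaining case, $v$ and $\gamma$ have the same coefficient of $\alpha$, whence $\pair{v,\alpha}\ge\pair{\gamma,\alpha}=1$. Then $0\le v-\alpha\le\gamma'$ and $q(v)=q(v-\alpha)+\pair{v,\alpha}-1\ge1$.
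\end{proof}

\section{Sums of roots for integral forms}\label{S3}
In this section, $\pair{\ ,\ }$ is an integer-valued symmetric bilinear form on a free abelian group, and $q(v)=\pair{v,v}/2$. A set $P$ of vectors with $q=1$ is \emph{admissible} if $a+b\in P$ whenever $a,b\in P$ and $\pair{a,b}<0$. This forces $\pair{a,b}\ge-1$ for all $a,b\in P$. By Lemma \ref{finite}(a), the sets $\Phi_w$ of an integral Coxeter system are admissible.

\subsection{Blocks}\label{blocks}
Fix a finite family $(u_i)_{i\in I}$ in an admissible set $P$, with repetitions allowed. For $A\subseteq I$, put $u_A=\sum_{i\in A}u_i$. Call $A$ a \emph{block} if $u_A\in P$. Two disjoint blocks $A,B$ with $\pair{u_A,u_B}<0$ can be \emph{merged} into the block $A\cup B$.

\begin{lem*}
\begin{enumerate}
\item Any partition of a non-empty $A\subseteq I$ into blocks can be reduced by merging to at most $q(u_A)$ blocks. In particular $q(u_A)\ge1$, with equality exactly when $A$ is a block.
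\item If $A\subseteq B$ are blocks, then $q(u_{B\setminus A})\le3$.
\item The parts of any partition of a block into blocks can be ordered so that every initial union is a block. Any union $A$ of consecutive parts then has $q(u_A)\le3$.
\item If $I$ is a block, then $-1\le\pair{u_A,u_B}\le5$ for all blocks $A,B$.
\end{enumerate}
\end{lem*}
\begin{proof}
When no more merging is possible, the sums of the parts have non-negative products, so there are at most $q(u_A)$ parts. This proves (a). Part (b) follows from $q(u_B-u_A)=2-\pair{u_A,u_B}$.

For (c), let the block $B$ have at least two parts. The products $\pair{u_B,u_A}$ over the parts $A$ add up to $2$, so one of them is positive. For that part $q(u_B-u_A)\le1$, so $B\setminus A$ is a block. Put $A$ last and use induction. The second assertion follows from (b).

For (d), we have $\pair{u_A,u_I}=2-q(u_{I\setminus A})\le2$. Also $\pair{u_A,u_{I\setminus B}}\ge-3$, since $I\setminus B$ is a disjoint union of at most three blocks.
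\end{proof}

\subsection{Kinks}\label{kinks}
Call $A\subseteq I$ a string if the $u_i$ with $i\in A$ form a string in some order. A string is a block. A \emph{kink} consists of four disjoint blocks whose union is a block, and whose four sums do not form a string in any order. Kinks are called disjoint if their unions are disjoint.

\begin{lem*}
\begin{enumerate}
\item A block which is not a string contains a kink.
\item If $I$ is a block and $q$ is positive semidefinite on the span of the $u_i$, then $I$ contains at most seven disjoint kinks.
\end{enumerate}
\end{lem*}
\begin{proof}
(a) Order the elements of the block as in Lemma \ref{blocks}(c), and take the shortest initial segment which is not a string. It consists of a string $v_1,\dots,v_l$ and a vector $v$ with $\pair{v,v_1+\dots+v_l}=-1$. For $1\le i<l$, put $t_i=\pair{v,v_1+\dots+v_i}$. Both $t_i$ and $-1-t_i$ are products of elements of $P$, so $t_i\in\{-1,0\}$. If all $t_i$ were equal, $v$ would extend the string at one end. So $t_{i-1}\ne t_i$ for some $1<i<l$. The products of $v$ with the terms of the string
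\[
v_1+\dots+v_{i-1},\qquad v_i,\qquad v_{i+1}+\dots+v_l
\]
are then $(0,-1,0)$ or $(-1,1,-1)$. In both cases these four vectors give a kink.

(b) Modulo the radical, the $u_i$ generate a positive definite root lattice. It is irreducible, because $I$ can be merged into one block, so it has type $A$, $D$ or $E$. We work in this lattice. By Lemma \ref{blocks}(a), applied to families with repetitions, no non-trivial combination of the $u_i$ with non-negative integer coefficients vanishes. So some linear function $\phi$ is positive on all the $u_i$, and they lie in a positive system. In type $E$, every root has height at most $29$. Hence $|I|\le29$, and there are at most seven disjoint kinks.

In types $A$ and $D$, let $\Omega=\{\pm e_1,\dots,\pm e_N\}$, for the usual orthonormal basis. A root can be written as a difference of elements of $\Omega$ in exactly two ways, $p-p'=(-p')-(-p)$. Call a sequence of roots $p_0-p_1,\dots,p_{k-1}-p_k$ with $p_j\in\Omega$ a trail. Its reverse is the trail with points $-p_k,\dots,-p_0$. If the sums of two trails are roots with product $-1$, the trails can be concatenated after suitable reversals.

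Given disjoint kinks, merge the four blocks of each kink first, and then merge all of $I$. This produces a trail in which each kink occupies four consecutive steps. The function $\phi$ strictly decreases along the points of the trail. If the five points belonging to a kink contained no opposite pair, they would be orthonormal and the four steps would form a string. So $\phi$ is positive at the first of the five points and negative at the last. This can happen for only one of the kinks.
\end{proof}

\subsection{Decomposition into strings}\label{decomp}
No assumption on the signature of the form is made in the next result.

\begin{prop*}
There is an absolute constant $K$ such that every block is a disjoint union of at most $K$ strings.
\end{prop*}
\begin{proof}
There are finitely many symmetric matrices of size at most $59$ with entries in $\{-1,0,\dots,5\}$. Choose a positive integer $r$ such that each of them which is not positive semidefinite is negative on some integer vector with entries in $[-r,r]$. Put $N=r^2+1$. We first show that a block $I$ cannot contain $22N$ disjoint kinks.

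Suppose that it does. Partition $I$ into the unions of these kinks and singletons, and order the parts as in Lemma \ref{blocks}(c). Cut this sequence into $N$ intervals, each containing $22$ kinks. Each interval merges into at most three blocks, one of which contains at least eight kinks. So there are disjoint blocks $B_1,\dots,B_N$, each containing eight disjoint kinks.

Partition $B_t$ into the unions of eight such kinks and singletons, and again order the parts. The singletons form at most nine intervals, each of which merges into at most three blocks. Together with the $32$ blocks of the kinks, this partitions $B_t$ into at most $59$ blocks. Apply Lemma \ref{kinks}(b) to the family of their sums. It shows that their Gram matrix is not positive semidefinite. By Lemma \ref{blocks}(d) and the choice of $r$, there is a vector
\[
g_t=\sum_{i\in B_t}c_iu_i,\qquad c_i\in\Z,\quad |c_i|\le r,\quad q(g_t)\le-1 .
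\]
For every choice of signs, $ru_I\pm g_1\pm\dots\pm g_N$ is a combination of the $u_i$ with non-negative integer coefficients. So $q$ is non-negative on it, by Lemma \ref{blocks}(a). But the average of these values over all choices of signs is $r^2+\sum_tq(g_t)<0$. This is a contradiction.

Now partition $I$ into the least possible number $k$ of strings, ordered as in Lemma \ref{blocks}(c). Among any four consecutive parts, two can be merged. By minimality their union is not a string, so it contains a kink. Hence $\lfloor k/4\rfloor<22N$, and we may take $K=88N$.
\end{proof}

\section{Paths whose chords are parallel to roots}\label{S4}
We return to an arbitrary Coxeter system. The results of this section are what make the constants independent of the labels $m_{st}$. A set of roots is \emph{connected} if it is not the union of two non-empty mutually orthogonal subsets. Let $\Sigma$ be the finite set $\{2\cos(k\pi/m)\mid k\in\Z,\ 1\le m\le6\}$.

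\subsection{Triples of roots}\label{triples}
\begin{lem*}
Let $G$ be the Gram matrix of a connected, linearly independent triple of roots. Then either $\det G\le-2/5$, or $G$ has rank at least two and all its entries lie in $\Sigma$.
\end{lem*}
\begin{proof}
We use the reduction procedure of \cite{DyRef}. Take the roots to be positive. As long as it changes the triple, replace two of them by the simple roots of the dihedral system which they generate. By \ref{dihedral}, this lowers the total height by at least $1$, so the process stops. Each replacement preserves the span and divides the Gram determinant by a number at least $1$. The original roots lie in the orbit of the final triple under the group generated by its reflections. So the final triple is also connected.

Its products are $-c_1,-c_2,-c_3$, where $c_i=2\cos(\pi/m_i)$ or $c_i\ge2$; in the latter case put $m_i=\infty$. At most one $c_i$ is zero. The Gram determinant is
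\[
8-2(c_1^2+c_2^2+c_3^2)-2c_1c_2c_3 .
\]
If $\sum1/m_i\ge1$, the final triple is a simple system of type $A_3$, $B_3$, $H_3$, $\wt A_2$, $\wt C_2$ or $\wt G_2$, and the second alternative holds. Otherwise $(m_1,m_2,m_3)$, suitably ordered, is termwise at least one of $(2,3,7)$, $(2,4,5)$ and $(3,3,4)$. The determinant is less than $-2/5$ at these three triples, and it decreases in each $c_i$.
\end{proof}

\subsection{A gap for indefinite sets of roots}\label{gap}
\begin{lem*}
Let $\Delta\subseteq\Phi$ be connected, with span $U$ of dimension at least three.
\begin{enumerate}
\item If $q\ge0$ on $U$, then all products of elements of $\Delta$ lie in $\Sigma$, and the form has rank at least two on $U$.
\item Otherwise, if $|\Delta|\le n$, there is $g=\sum_{\beta\in\Delta}c_\beta\beta$ with $|c_\beta|\le1$ and $q(g)\le-\epsilon_n$, where $\epsilon_n>0$ depends only on $n$.
\end{enumerate}
\end{lem*}
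\begin{proof}
Take two non-proportional, non-orthogonal roots of $\Delta$; such pairs exist. Since $\Delta$ is connected, some root of $\Delta$ lies outside their plane and is not orthogonal to it. So every such pair lies in a triple to which Lemma \ref{triples} applies. This proves (a).

For (b), there are only finitely many Gram matrices of size at most $n$ with entries in $\Sigma$. So we may assume that $\Delta$ contains a triple with $\det G\le-2/5$. If two of its roots have $|\pair{\alpha,\beta}|\ge3$, then $q\le-1$ on one of $\alpha\pm\beta$. Otherwise the eigenvalues of $G$ have absolute value at most $8$, so one of them is at most $-1/160$. A unit eigenvector then gives $g$ with $q(g)\le-1/320$.
\end{proof}

\subsection{Semidefinite paths}\label{semidef}
A \emph{root path} for $w\in W$ is a sequence $z_0,\dots,z_l$ in $V$ such that
\[
z_j-z_i=\delta_{ij}\beta_{ij},\qquad \delta_{ij}\ge1,\quad\beta_{ij}\in\Phi_w\qquad(i<j).
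\]
A subsequence of a root path is a root path. The set of all $\beta_{ij}$ is connected, because for $i<j<k$ each of $\beta_{ij},\beta_{jk},\beta_{ik}$ lies in the span of the other two.

A set of points of the path is \emph{planar} if its affine span has dimension at most two. It is \emph{regular} if $q$ takes the same value on all differences of two distinct points. A set is regular if all its triples are. A \emph{stretch} is a set of consecutive points. Several sets of points are \emph{non-overlapping} if they can be listed so that each ends no later than the next begins.

\begin{lem*}
Suppose that a root path is not planar, and that $q\ge0$ on the span $U$ of the $\beta_{ij}$. Then the path has at most $300$ non-overlapping triples which are not regular.
\end{lem*}
\begin{proof}
The set $\Phi\cap U$ is connected, since it contains a connected spanning set. Let $\Psi$ be its image in the Euclidean space $\ol U$, the quotient of $U$ by its radical. By Lemma \ref{gap}(a), $\dim\ol U\ge2$ and all products in $\Psi$ lie in $\Sigma$. So $\Psi$ is a finite irreducible root system, and each plane contains at most six root directions.

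Translate so that $z_0=0$, and pass to $\ol U$. By Lemma \ref{finite}(b), some linear function $\phi$ on $\ol U$ is positive on all $\beta_{ij}$. It strictly increases along the path. The points are not collinear, and any two are joined by a line in a root direction. Joining the points on a line to a point off it shows that no line contains more than six points. So if at most $120$ directions occur, there are at most $601$ points, and the lemma holds.

This leaves the classical types. Here we may choose orthonormal coordinates in which every root direction is $e_i$ or $e_i\pm e_j$. Any two points then differ in at most two coordinates. We may assume that the supports of the points involve at least four coordinates, since otherwise at most nine directions occur.

We claim that there is a vector $p$ from which every point differs in at most one coordinate. If no support has size two, take $p=0$. Otherwise, each support of size two meets every non-empty support. As at least four coordinates are involved, there are at least three supports of size two, and all non-empty supports have a common element $i$. Points with different supports of size two have the same $i$th coordinate. So this coordinate takes a single value $t$ on all points with support of size two, and $p=te_i$ proves the claim.

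The points therefore lie on the coordinate axes through $p$, and not all on one axis. Since their differences have directions $e_i$ or $e_i\pm e_j$, all points other than $p$ are equally far from $p$. A triple which is not regular must thus contain $p$, or two points with midpoint $p$. In either case $\phi(p)$ lies weakly between the values of $\phi$ at its first and last points. This holds for at most two non-overlapping triples.
\end{proof}

\subsection{Cutting a root path}\label{cut}
\begin{prop*}
There is an absolute constant $K'$ with the following property. Let $z_0,\dots,z_l$ be a root path, with steps $v_i=z_i-z_{i-1}$, such that
\begin{equation}\label{almost}
q\Bigl(\sum_ic_iv_i\Bigr)\ge-1\qquad\text{whenever all }|c_i|\le1 .
\end{equation}
Then the path can be cut into at most $K'$ stretches, each beginning where the previous one ends, and each planar or regular.
\end{prop*}
\begin{proof}
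Call a set of points bad if it is neither planar nor regular. Cut the path into the least possible number $k$ of stretches which are not bad. The union of two adjacent ones is bad, so there are $\lfloor k/2\rfloor$ non-overlapping bad stretches. In each of these, mark four affinely independent points and a triple which is not regular.

Form $T=\lfloor k/602\rfloor$ successive groups of $301$ bad stretches. The marked points of a group form a root path with at most $n=(7\cdot301)^2$ roots $\beta_{ij}$. By Lemma \ref{semidef}, $q$ takes a negative value on their span. Lemma \ref{gap}(b) gives a combination $g_t$ of these roots, with coefficients in $[-1,1]$, such that $q(g_t)\le-\epsilon_n$. Since $\delta_{ij}\ge1$, the vector $g_t/n$ is a combination of the steps within the range of the $t$th group, with coefficients in $[-1,1]$. Different groups use disjoint sets of steps. Apply \eqref{almost} to $(\pm g_1\pm\dots\pm g_T)/n$ and average over the signs. This gives $T\epsilon_n/n^2\le1$, which bounds $k$.
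\end{proof}

\section{Unfolding}\label{S5}
In this section $S$ is finite.

\subsection{An integral cover}\label{unfold}
Let $E$ be the product of the sets $\{1,\dots,m-1\}$, where $m$ runs over the finite values of $m_{st}$ for $s\ne t$. For $e=(e_m)\in E$, put
\[
\delta(e)=\prod_m\frac{\sin(e_m\pi/m)}{\sin(\pi/m)} .
\]
Then $\delta(e)\ge1$, with equality for $e=(1,\dots,1)$. Define symmetric $E\times E$ matrices $N_{st}$ for $s\neq t$ as follows. If $m_{st}=\infty$, let $N_{st}$ be twice the identity. If $m_{st}=m$ is finite, let $N_{st}(e,f)$ be $1$ when $|e_m-f_m|=1$ and all other coordinates agree, and $0$ otherwise. In both cases $N_{st}\delta=2\cos(\pi/m_{st})\delta$.

Let $\wt W$ be the integral Coxeter group with simple roots $\alpha_{s,e}$, for $(s,e)\in S\times E$, such that distinct simple roots with the same $s$ are orthogonal and $\pair{\alpha_{s,e},\alpha_{t,f}}=-N_{st}(e,f)$ for $s\ne t$. Denote its root system by $\wt\Phi\subseteq\wt V$. Let $\wt s$ be the product of the commuting reflections in the $\alpha_{s,e}$ for $e\in E$.

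If $m=m_{st}$ is finite, the Coxeter graph on $\{s,t\}\times E$ is a disjoint union of copies of $A_{m-1}$. The product $\wt s\,\wt t$ is a Coxeter element for this graph, so it has order $m$. Hence $s\mapsto\wt s$ extends to a homomorphism $w\mapsto\wt w$ from $W$ to $\wt W$. The linear map
\[
\rho\colon\wt V\to V,\qquad \rho(\alpha_{s,e})=\delta(e)\alpha_s
\]
satisfies $\rho\,\wt w=w\rho$, as one checks on generators. We write $\wt\Phi_w$ and $\wt\Phi'_w$ for the sets attached to $\wt w$.

Call a root $a\in\wt\Phi$ \emph{visible} if $a=\wt w\alpha_{s,e}$ for some $w,s,e$. Then $\rho(a)=\delta(e)w\alpha_s$, and we write $a^\flat=w\alpha_s$ for the root on the ray of $\rho(a)$. Every $\gamma\in\Phi$ equals $\rho(a)$ for some visible $a$.

\begin{lem*}
\begin{enumerate}
\item A positive root which is not visible remains positive under every $\wt w$.
\item $\wt\Phi_w$ is the set of visible roots $a$ with $a^\flat\in\Phi_w$.
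\item Distinct visible roots $a,b$ with $a^\flat=b^\flat$ are orthogonal.
\end{enumerate}
\end{lem*}
\begin{proof}
Each $\wt s$ preserves visibility, and the only positive roots which it makes negative are the $\alpha_{s,e}$. This gives (a). A visible root $a$ has the same sign as $a^\flat$, so (b) follows. For (c), translate so that $a^\flat=b^\flat=\alpha_s$. Then $a$ and $b$ are positive roots supported on $\{s\}\times E$, so they are among the $\alpha_{s,e}$.
\end{proof}

\subsection{Projecting a sum of roots}\label{key}
\begin{prop*}
Let $a=\sum_{i\in I}u_i$, where $a$ and all the $u_i$ lie in $\wt\Phi_w$. Suppose that $\gamma=\rho(a)$ is a root, and that $\G\subseteq\Phi_+$ contains every $u_i^\flat$. Then $\gamma\in(\G^{\str})_{KK'}$.
\end{prop*}
\begin{proof}
The set $\wt\Phi_w$ is admissible and $I$ is a block. By Proposition \ref{decomp}, $I$ is a disjoint union of at most $K$ strings. Let $u_1,\dots,u_l$ be one of them, and put $v_i=\rho(u_i)$. Every sum of consecutive $u_i$ lies in $\wt\Phi_w$, so the partial sums of the $v_i$ form a root path for $w$. If $g=\sum c_iv_i$ with $|c_i|\le1$, then $\gamma\pm g\in\cone(\Phi_w)$. By Lemma \ref{finite}(b),
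\[
0\le q(\gamma+g)+q(\gamma-g)=2+2q(g).
\]
So \eqref{almost} holds, and Proposition \ref{cut} applies.

Cutting each string in this way partitions $I$ into at most $KK'$ blocks $A$, each coming from a planar or regular stretch. In the planar case, $u_A^\flat$ lies in the cone of the $u_i^\flat$ with $i\in A$. This cone has dimension at most two, so $u_A^\flat\in\G_1$. In the regular case, these $u_i^\flat$ form a string with sum $u_A^\flat$. Thus $u_A^\flat\in(\G^{\str})_1$ in both cases.

Finally, the blocks can be merged into $I$ by at most $KK'-1$ merges. For each merge we have $u_{A\cup B}^\flat\in\cone(u_A^\flat,u_B^\flat)$, and the result follows.
\end{proof}

\section{Closure steps for joins}\label{S6}
Put $C_0=KK'+1$. In each part of Theorem \ref{strings}, the left side is a closed set containing $\G$, so it contains the right side. Only the reverse inclusion needs proof. In parts (a) and (c) the left side is finite, so we may pass to a standard parabolic subgroup and assume that $S$ is finite.

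\subsection{An additive form of the join formula}\label{additive}
The induction in the next proof is that of \cite[Lemma 2.1]{BEZ} and \cite[5.2]{Dy}.

\begin{lem*}
If $w=\bigvee X$, then each root of $\wt\Phi_w$ is a sum of elements of $\bigcup_{x\in X}\wt\Phi_x$.
\end{lem*}
\begin{proof}
Call an interval $[y,y']$ of weak order good if every root of $\wt\Phi_{y'}\setminus\wt\Phi_y$ is such a sum. Subintervals and concatenations of good intervals are good. As $X$ is finite, it suffices to show that if $[z,x]$ and $[z,y]$ are good and $x,y\le w$, then $[z,x\vee y]$ is good. Use descending induction on the length of $z$.

We may assume that $z<zs\le x$ and $z<zt\le y$ with $s,t\in S$. Then $v=zs\vee zt$ equals $zw_{st}$, where $w_{st}$ is the longest element of the finite group $\langle s,t\rangle$. Every root of $\wt\Phi_v\setminus\wt\Phi_z=\wt z\,\wt\Phi_{w_{st}}$ is a sum of roots $\wt z\alpha_{s,e}$ and $\wt z\alpha_{t,e}$. So $[z,v]$ is good. By induction at $zs$, the interval $[zs,x\vee v]$ is good, and hence so is $[z,x\vee v]$. By induction at $zt$, the interval $[zt,x\vee v\vee y]$ is good. Since $v\le x\vee y$, it follows that $[z,x\vee y]$ is good.
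\end{proof}

\subsection{Proof of Theorem \ref{strings}(a) and (c)}
For (a), let $w=\bigvee X$ and $\gamma\in\Phi_w$. Choose $a\in\wt\Phi_w$ with $\rho(a)=\gamma$. Write $a$ as a sum by Lemma \ref{additive}, and apply Proposition \ref{key}.

For (c), we use the following result of Gao, Peng and Xu \cite[Proposition 3.1 and Lemma 3.3]{GPX}. If $\G$ is coclosed and contained in an inversion set, then $\ol\G=\Phi_w$ for some $w$. Moreover, $\G$ contains every $\alpha\in\Phi_w$ for which $X_\alpha=\{x\le w\mid\alpha\notin\Phi_x\}$ has a greatest element.

Let $a\in\wt\Phi_w$, and suppose that $\alpha=a^\flat\notin\G$. Then $\bigvee X_\alpha\notin X_\alpha$, so $a\in\wt\Phi_{\bigvee X_\alpha}$. By Lemma \ref{additive}, $a$ is a sum of at least two roots of $\wt\Phi_w$. Induction on height shows that every root of $\wt\Phi_w$ is a sum of roots $u\in\wt\Phi_w$ with $u^\flat\in\G$. Proposition \ref{key} now applies as before. \qed

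\section{Closure steps for meets}\label{S7}
This section proves Theorem \ref{strings}(b). The roots of $\G$ no longer lie in an inversion set, and we show that four preliminary steps remove this difficulty.

Put $z=\bigwedge X$ and fix $x\in X$. The roots of $\Phi'_z\setminus\G$ all lie in the finite set $\Phi_x$, and $z$ is the meet of a finite subset of $X$ containing $x$. So we may assume that $X$, and then $S$, is finite. Put $\wt\G=\bigcup_{y\in X}\wt\Phi'_y$. If $u\in\wt\G$ is visible, then $u^\flat\in\G$.

The element $\wt z$ is the meet of the $\wt y$ for $y\in X$. It is a lower bound, and if it were not the greatest, some root $\wt z\alpha_{s,e}$ would lie in every $\wt\Phi_y$. This would give $z<zs\le y$ for all $y\in X$. Hence $\wt\Phi'_z$ is the closure of $\wt\G$, by \eqref{dyer}.

\subsection{Reduction by dominance}
Let $\gamma\in\Phi'_z\setminus\G$. Among the roots of $\Phi_x\setminus\Phi_z$ dominated by $\gamma$, choose $\gamma_0$ minimal for dominance. Like $\gamma$, it lies in $\Phi_y$ for every $y\in X$. By Lemma \ref{dom}(a), it suffices to prove that
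\begin{equation}\label{goal}
\gamma_0\in\bigl((\G_4)^{\str}\bigr)_{KK'} .
\end{equation}

Choose a visible root $a$ with $\rho(a)=\gamma_0$. We claim that the positive root $\wt z^{-1}a$ dominates no other positive root. Suppose that $a$ dominates $b\ne a$, where $\wt z^{-1}b$ is positive. Then $\wt x^{-1}b$ is negative. If $b$ were negative, $-b$ would lie in $\wt\Phi_z\setminus\wt\Phi_x=\emptyset$. So $b\in\wt\Phi_x\setminus\wt\Phi_z$. Now $\gamma_0$ dominates $b^\flat$, whence $b^\flat=\gamma_0$. By Lemma \ref{unfold}(c), $\pair{a,b}=0$, which contradicts dominance. This proves the claim, and Lemma \ref{dom}(b) gives
\begin{equation}\label{box}
q(v)\ge1\quad\text{for all }v\in\Z\wt\Phi\setminus\{0\}\text{ with }0\le\wt z^{-1}v\le\wt z^{-1}a .
\end{equation}

\subsection{Writing $a$ as a sum}
Every $b\in\wt\Phi'_z$ with $\wt z^{-1}b\le\wt z^{-1}a$ is a sum of elements of $\wt\G$. We prove this by induction on the height of $\wt z^{-1}b$. Suppose that $b\notin\wt\G$. Since $b$ lies in the closure of $\wt\G$, it is a combination with positive coefficients of two distinct roots $b',b''\in\wt\Phi'_z$. So $\wt z^{-1}b$ is a non-simple positive root of the dihedral system formed by the roots in the span of $\wt z^{-1}b'$ and $\wt z^{-1}b''$.

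If this system were infinite, then by \ref{dihedral} one of its simple roots $\alpha$ would satisfy $\alpha\le\wt z^{-1}b$ and $q(\wt z^{-1}b-\alpha)\le0$, contrary to \eqref{box}. So it is finite, and by integrality it has type $A_2$. Thus $b=b'+b''$, and induction applies to both terms.

\subsection{Grouping the terms}
Write $a=\sum_{i\in I}u_i$ with $u_i\in\wt\G$ and $|I|$ minimal. Then $|I|\ge2$, because $a\notin\wt\G$. By \eqref{box}, every non-empty subsum has $q\ge1$. So if two disjoint subsums are roots with negative product, that product is $-1$ and their sum is a root. By minimality, a subsum of two or more terms which is a root is not in $\wt\G$, and so lies in $\wt\Phi_x$.

Choose a maximal collection of disjoint pairs of terms with negative product, and let each pair start a group. The unpaired terms have pairwise non-negative products. As long as some unused term has negative product with the sum of a group, add it to that group. The sum of each group is always in $\wt\Phi_x$.

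A group receives at most three further terms. Indeed, if it receives $t$ terms and its sum changes from $b$ to $b'$, then $t\le q(b'-b)=2-\pair{b,b'}\le3$. Also, no term $u$ remains unused at the end. Such a term would have $\pair{a,u}\ge\pair{u,u}=2$, and so $q(a-u)\le0$. Hence $a$ is the sum of the group sums. By Proposition \ref{key}, \eqref{goal} will follow once we show that $b^\flat\in\G_4$ for each group sum $b$.

The sum of the initial pair lies in $\wt\Phi_x$, so one of its two terms does. That term is visible, and the corresponding root of $\Phi$ lies in $\G$. The group sum is obtained from it by at most four steps $c\mapsto c+u$, where $c,c+u\in\wt\Phi_x$ and $u\in\wt\G$. If $u$ is visible, then $(c+u)^\flat\in\cone(c^\flat,u^\flat)$ with $u^\flat\in\G$. If not, then $\wt wu$ is positive for all $w\in W$, so $(c+u)^\flat$ dominates $c^\flat$. By Lemma \ref{dom}(a), $(c+u)^\flat$ again lies in the cone of $c^\flat$ and a root of $\G$. Thus $b^\flat\in\G_4$, and Theorem \ref{strings} is proved. \qed

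\section{The logarithmic bound and its consequences}\label{S8}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
The reflections in a string of $l$ roots generate a finite group, which is conjugate to a subgroup of a finite standard parabolic subgroup. The roots are connected and linearly independent, so $l\le d$. Splitting strings in half shows that $\G^{\str}\subseteq\G_{\lceil\log_2d\rceil}$ for every $\G$. So (a) and (b) follow from Theorem \ref{strings}, with $C=C_0+4$.

For (c), we may assume that $d\ge2$. Let $W_J$ be a finite irreducible standard parabolic subgroup of rank $d$, with longest element $w_J$, roots $\Phi_J$ and simple roots $\Pi_J$. Its Coxeter graph is a tree, so $J$ splits into two sets of commuting generators. Let $x$ and $y$ be their products. Then $x\vee y=w_J$ and $\Phi_x\cup\Phi_y=\Pi_J$. A root in $(\Pi_J)_n$ involves at most $2^n$ simple roots, while some root of $\Phi_{w_J}$ involves all $d$. So (a) requires $2^n\ge d$.

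Similarly, $xw_J\wedge yw_J=1$ and $\Phi'_{xw_J}\cup\Phi'_{yw_J}=\Pi_J\cup(\Phi_+\setminus\Phi_J)$. A positive root outside $\Phi_J$ cannot occur with non-zero coefficient when a root of $\Phi_J$ is written as a non-negative combination of positive roots. So (b) also requires $2^n\ge d$. \qed

\subsection{Proof of Corollary \ref{apps}}
(a) If $X$ has a join, then $\G_n=\Phi_{\bigvee X}$ is finite and closed. If $\G_n$ is finite and closed, then $\ol\G=\G_n$ is finite. If $\ol\G$ is finite, then $X$ has an upper bound by Lemma \ref{finite}(c).

(b) Each root of $\G_n$ lies in the closure of at most $2^n\le2^{C+1}d$ roots of $\G$. Choose one element of $X$ for each of these.

(c) The inversions of $w$ in the Kac--Moody root system form a finite set of real roots, which contains every real root in its cone. As before, this set is admissible for the form given by the Cartan matrix. A non-zero bracket of $k$ root vectors of $\mathfrak n_w$ expresses an inversion as a sum of $k$ inversions. By Proposition \ref{decomp}, the terms split into at most $K$ strings. Each has length at most $d$, as in \ref{pfmain}, so $k\le Kd$. For $w=w_J$ as above, the nilpotency class is the height of the highest root of $\Phi_J$, which is at least $d$. \qed

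\end{document}
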